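\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Supramenability and traces on partial crossed products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scarparo's characterization of supramenable groups by tracial states on partial crossed products.

The trace is obtained by averaging the conjugates of a single state by partial isometries in the bidual of the crossed product, and the trace property is a one-line computation. No trace has to be extended from an ideal, and the converse is proved without paradoxical decompositions.
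\end{abstract}

\section{Introduction}

Partial crossed products go back to Exel (\cite{exelcircle}) for the integers and to McClanahan (\cite{mcclanahan}) for arbitrary discrete groups. A basic question about such an algebra is whether it has a tracial state.

For a global action of an amenable group, one produces a trace on the crossed product by averaging the translates of a tracial state of the coefficient algebra. For a partial action, the translates may vanish outside some subset of the group, so the average must be normalized on that subset. The groups in which every non-empty subset allows such a normalization are the \emph{supramenable} groups of Rosenblatt (\cite{rosenblatt}).

Kellerhals, Monod and R{\o}rdam (\cite{kmr}) characterized these groups by invariant measures for co-compact actions. Scarparo (\cite[Theorem 3.6]{scarparo}) then proved that they are exactly the groups whose partial actions on unital $\mathrm{C}^*$-algebras with a tracial state always yield crossed products with a tracial state. Later, R{\o}rdam (\cite{rordam}) obtained invariant traces for global actions on non-unital algebras, under the formally stronger hypothesis of Monod's fixed-point property for cones (\cite{monod}).

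The only proof of Scarparo's theorem known to us is the original one. It starts from an extreme tracial state, moves it to each ideal of the partial action, extends the resulting functionals to the whole algebra, and shows that the extensions are traces. It then proves that they are equivariant, by comparing norms on intersections of ideals and using uniqueness of the extensions. Their average is an invariant trace, which a further lemma carries to the crossed product. The converse goes through Tarski's theorem and measures on the Stone--\v{C}ech compactification.

The aim of this note is to replace most of these steps by a single identity. We work on the crossed product from the start, and conjugate one state $\omega$ by partial isometries $v_g$ in the bidual. The functionals $\omega_g:=\omega(v_g^*\,\cdot\,v_g)$ satisfy
\begin{equation}\label{key}
\omega_{hg}(xb)=\omega_g(bx)
\end{equation}
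whenever $x$ has degree $h$ and $b$ is arbitrary. Integrating \eqref{key} over $g$ gives the trace property directly. We never extend a functional from an ideal, intersect two ideals, or check that a trace on the coefficient algebra is invariant.

Three ideas are kept from \cite{scarparo}: the zero--one law for an extreme trace, the average over the resulting subset of the group, and the use of partial translations for the converse. The partial isometries $v_g$ appear in work of Quigg and Raeburn (\cite[Section 3]{qr}), and the biduals of the homogeneous subspaces are studied by Abadie, Buss and Ferraro (\cite{abf}). Identity \eqref{key} is akin to the formulas for traces induced by Hilbert modules (see \cite{ln}). We prove everything that we need about these objects.

In Section \ref{sec:sub}, we fix notation and turn a trace for partial translations into an invariant measure on the group (Proposition \ref{converse}).

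In Section \ref{sec:avg}, we establish \eqref{key} and prove the characterization (Theorem \ref{main}).

\section{Supramenability and partial translations}\label{sec:sub}

All groups are discrete, and $e$ stands for the neutral element. We first collect the definitions, for which \cite{exel} is a general reference.

\begin{defi}
A group $G$ is \emph{supramenable} if each non-empty $E\subset G$ satisfies $\mu(E)=1$ for some finitely additive, left-invariant $\mu\colon\mathcal{P}(G)\to[0,+\infty]$.
\end{defi}

Such a $\mu$ integrates every bounded function whose support has finite measure, by uniform approximation with simple functions having the same support. The integral is linear, positive and left-invariant, because it has these properties on simple functions.

\begin{defi}
A \emph{partial action} of $G$ on a $\mathrm{C}^*$-algebra $A$ consists of closed two-sided ideals $I_g$ and $*$-isomorphisms $\theta_g\colon I_{g^{-1}}\to I_g$, for $g\in G$, such that $\theta_e=\mathrm{Id}_A$ and $\theta_{gh}$ extends $\theta_g\circ\theta_h$ for all $g,h\in G$.
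\end{defi}

The \emph{partial crossed product} $B=A\rtimes_\theta G$ is the enveloping $\mathrm{C}^*$-algebra of the direct sum of the spaces $B_g:=\{a\delta_g:a\in I_g\}$, with operations
\begin{equation}\label{rules}
(a\delta_g)(c\delta_h)=\theta_g(\theta_{g^{-1}}(a)c)\delta_{gh},\qquad
(a\delta_g)^*=\theta_{g^{-1}}(a^*)\delta_{g^{-1}}.
\end{equation}
Thus $B_gB_h\subset B_{gh}$ and $B_g^*=B_{g^{-1}}$. We identify $A$ with $B_e$ and write $\psi\colon B\to A$ for the canonical conditional expectation. A unit of $A$ is also a unit of $B$. From \eqref{rules} we get, for $a,c\in I_g$,
\begin{equation}\label{inner}
(a\delta_g)(c\delta_g)^*=ac^*,\qquad (c\delta_g)^*(a\delta_g)=\theta_{g^{-1}}(c^*a).
\end{equation}

\begin{example}\label{transl}
Let $E\subset G$ be non-empty, and regard $\ell^\infty(E)$ as the algebra of bounded functions on $G$ that vanish off $E$. The ideals $I_g:=\ell^\infty(E\cap gE)$ and the maps $\theta_g(f)(t):=f(g^{-1}t)$ form a partial action of $G$ on $\ell^\infty(E)$. This algebra is unital, and evaluation at a point of $E$ is a tracial state on it.
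\end{example}

The extension of measures in the next proof is a classical device from the theory of equidecomposability (see \cite{wagon} for that theory).

\begin{prop}\label{converse}
In the setting of Example \ref{transl}, suppose that $\ell^\infty(E)\rtimes_\theta G$ has a tracial state $\rho$. Then $G$ carries a finitely additive, left-invariant measure $\mu$ with $\mu(E)=1$.
\end{prop}

\begin{proof}
Put $\nu(X):=\rho(1_X)$ for $X\subset E$. This is finitely additive and $\nu(E)=1$. If both $X$ and $gX$ lie in $E$, then $x:=1_{gX}\delta_g$ satisfies $xx^*=1_{gX}$ and $x^*x=1_X$ by \eqref{inner}. Hence $\nu(gX)=\nu(X)$.

If $X\subset G$ is covered by finitely many left translates of $E$, choose a finite partition $X=\bigsqcup_iX_i$ and elements $g_i\in G$ with $g_iX_i\subset E$, and put
$$\mu(X):=\sum_i\nu(g_iX_i).$$
A second choice $(Y_j,h_j)$ gives the same value, because $\nu(g_i(X_i\cap Y_j))=\nu(h_j(X_i\cap Y_j))$ for all $i,j$. For all other $X$, put $\mu(X):=+\infty$.

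The sets of the first kind are closed under subsets, finite unions and left translations. Joining partitions shows that $\mu$ is finitely additive, and translating them shows that it is left-invariant. Finally, $\mu(E)=\nu(E)=1$.
\end{proof}

\section{Averaging a state on a partial crossed product}\label{sec:avg}

Fix a partial action $\theta$ of $G$ on a unital $\mathrm{C}^*$-algebra $A$, and let $B:=A\rtimes_\theta G$. We use the following standard facts about the bidual $B^{**}$. It is a von Neumann algebra in which $B$ is weak$^*$ dense, its involution is weak$^*$ continuous, and its multiplication is separately weak$^*$ continuous. Every state of $B$ extends to a weak$^*$ continuous state of $B^{**}$.

Let $M_g$ be the weak$^*$ closure of $B_g$ in $B^{**}$. By continuity, $M_gM_h\subset M_{gh}$ and $M_g^*=M_{g^{-1}}$. Two short lemmas precede the theorem.

\begin{lem}\label{isom}
For each $g\in G$, there is $v_g\in M_g$ such that
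\begin{equation}\label{unit}
v_gv_g^*y=y=yv_g^*v_g\qquad\text{for all }y\in M_g.
\end{equation}
Moreover, $v_g^*v_g$ is a central projection of $M_e$.
\end{lem}

\begin{proof}
Let $(u_\lambda)$ be an approximate unit for $I_g$, and let $v\in M_g$ be a weak$^*$ cluster point of the bounded net $(u_\lambda\delta_g)$. Take $a\in I_g$ and $y=a\delta_g$. Passing to the limit in \eqref{rules} and \eqref{inner} gives
$$v^*y=\theta_{g^{-1}}(a),\qquad v\,\theta_{g^{-1}}(a)=y,\qquad yv^*=a,\qquad av=y.$$
So $v_g:=v$ satisfies \eqref{unit} on $B_g$, and by continuity on $M_g$.

Put $p:=v^*v\in M_e$. For $m\in M_e$ we have $vm\in M_g$, so $vmp=vm$ and hence $pmp=pm$. The case $m=1$ shows that $p$ is a projection. Replacing $m$ by $m^*$ and taking adjoints gives $pmp=mp$, so $p$ is central.
\end{proof}

\begin{lem}\label{state}
Let $\tau$ be an extreme point of the set of tracial states of $A$, and let $\omega$ be the weak$^*$ continuous extension of $\tau\circ\psi$ to $B^{**}$. Then:
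\begin{description}
\item{(i)} $\omega(mb)=\omega(bm)$ for all $m\in M_e$ and $b\in B^{**}$;
\item{(ii)} $\omega(p)\in\{0,1\}$ for every central projection $p$ of $M_e$.
\end{description}
\end{lem}

\begin{proof}
For $a\in A$ and $b\in B$, we have $\omega(ab)=\tau(a\psi(b))=\tau(\psi(b)a)=\omega(ba)$. Continuity in each variable gives (i).

Suppose that $t:=\omega(p)\in(0,1)$. By (i) and centrality, $\omega(p\,\cdot\,)/t$ and $\omega((1-p)\,\cdot\,)/(1-t)$ are tracial states on $A$. Since $\tau$ is a proper convex combination of them, both equal $\tau$. Hence $\omega(pm)=t\,\omega(m)$ for $m\in A$, and by continuity for $m\in M_e$. Taking $m=p$ gives $t=t^2$, a contradiction.
\end{proof}

\begin{theorem}[Scarparo]\label{main}
For a group $G$, the following are equivalent:
\begin{description}
\item{(i)} $G$ is supramenable;
\item{(ii)} for every partial action $\theta$ of $G$ on a unital $\mathrm{C}^*$-algebra $A$ with a tracial state, $A\rtimes_\theta G$ has a tracial state.
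\end{description}
\end{theorem}

\begin{proof}
Assume (i), and let $A$ and $\theta$ be as in (ii). By the Krein--Milman theorem, $A$ has an extreme tracial state. Take $v_g$ and $\omega$ as in Lemmas \ref{isom} and \ref{state}, and define positive functionals on $B$ by
$$\omega_g(b):=\omega(v_g^*bv_g),\qquad g\in G.$$
By the two lemmas, $\omega_g(1)\in\{0,1\}$, so each $\omega_g$ is either zero or a state. The set $E:=\{g\in G:\omega_g\neq0\}$ contains $e$, because $v_e^*v_e=1$ by \eqref{unit}. Choose a finitely additive, left-invariant measure $\mu$ on $G$ with $\mu(E)=1$. Then
$$\rho(b):=\int_G\omega_g(b)\,d\mu(g)$$
defines a state on $B$, the integrand being bounded and supported in $E$.

Let $g,h\in G$, $x\in B_h$ and $b\in B$, and put $m:=v_{hg}^*xv_g\in M_e$. Applying \eqref{unit} to $xv_g\in M_{hg}$ and to $x^*v_{hg}\in M_g$, we get
$$xv_g=v_{hg}m\qquad\text{and}\qquad v_{hg}^*x=mv_g^*.$$
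Lemma \ref{state}(i) now gives identity \eqref{key}:
$$\omega_{hg}(xb)=\omega(m\,v_g^*bv_{hg})=\omega(v_g^*bv_{hg}\,m)=\omega_g(bx).$$
Integrating over $g$ and using the invariance of $\mu$, we obtain $\rho(xb)=\rho(bx)$. The spaces $B_h$ span a dense subspace of $B$, so $\rho$ is a tracial state.

Conversely, (ii) applies to Example \ref{transl} for every non-empty $E\subset G$, and Proposition \ref{converse} yields (i).
\end{proof}

\end{document}
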